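\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fw}{\mathcal{F}}
\newcommand{\bw}{\mathcal{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mat}{\mathcal{L}}
\newcommand{\rank}{\operatorname{rank}}

\title{Faster Minimisation of Multiplicity Word and Tree Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of arithmetic operations needed to minimise a multiplicity automaton $\A$ with $n$ states. All bounds in this abstract omit a factor $|\A|^{\varepsilon}$. For word automata we lower the classical bound $|\Sigma|n^3$ to $|\Sigma|n^{\omega}$, where $\omega$ is the exponent of matrix multiplication. For tree automata we lower the bound $|\A|^2$ of Kiefer, Maru\v{s}i\'c and Worrell to $|\A|^{4/3}$. The algorithms are Las Vegas over every field, and deterministic over the rationals with unit-cost arithmetic. For all word automata, and for large classes of tree automata, their cost is that of multiplying an $n\times n$ matrix by an $n\times(|\A|/n)$ matrix. We prove that no algebraic algorithm over an infinite field can beat this cost. The main tool is that any generating set of an algebra of $n\times n$ matrices can be extended, using $O(\log^2 n)$ matrix multiplications, so that products of length $O(\log n)$ span the algebra.
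\end{abstract}

\section{Introduction}

Multiplicity automata are finite automata with weights in a field. They were defined over words by Sch\"utzenberger~\cite{Sch61} and over trees by Berstel and Reutenauer~\cite{BR82}. Every such automaton has an equivalent one with the fewest possible states, unique up to a change of basis. Computing it is a basic task, which includes equivalence testing as a special case. This paper asks how many arithmetic operations the task requires.

A word automaton with $n$ states over an alphabet $\Sigma$ can be minimised with $O(|\Sigma|n^3)$ operations; see~\cite{CC80,CMR07} and the survey~\cite{Kie20}. We know of no earlier algorithm with an exponent below three, even for randomised equivalence testing over two letters. For a tree automaton $\A$ over an alphabet of rank $r$, Kiefer, Maru\v{s}i\'c and Worrell~\cite{KMW17} obtained the bound $O(|\A|^2\cdot r)$ over $\Q$ with unit-cost arithmetic, and we know of no later improvement. These algorithms build the span of the reachable vectors one vector at a time. Each vector may depend on the previous one, so fast matrix multiplication does not directly help.

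We compare minimisation with a single matrix product. Let $\M$ be the cost of multiplying an $n\times n$ matrix by an $n\times(|\A|/n)$ matrix, which is essentially the cost of applying a change of basis to $\A$. We write $O^*$ to suppress a factor $|\A|^{\varepsilon}$, for arbitrary $\varepsilon>0$. Our main result, Theorem~\ref{thm:main}, is that minimisation takes
\[
 O^*\big(\min\{\,\M\cdot\log(2\lambda),\ \M+n^{r+2}\,\}\big)
\]
operations. Here $\lambda$ is the least number such that the values of trees with at most $\lambda$ leaves span the values of all trees. The algorithm is Las Vegas over any field. Over $\Q$ with unit-cost arithmetic, with weights given as fractions, it is deterministic.

A word has one leaf, so word automata are minimised in time $O^*(\M)$, which is $O^*(|\Sigma|n^\omega)$. The bound $O^*(\M)$ also holds for tree automata if $\lambda\le 2^{n^{o(1)}}$, or if there are at least $n$ symbols of the top rank. For arbitrary tree automata the bound is $O^*(|\A|^{4/3})$. As a consequence for bit complexity, we obtain a subcubic randomised equivalence test for rational word automata with short weights, and hence for probabilistic automata.

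We also prove a lower bound. Theorem~\ref{thm:lower} shows that, over an infinite field and for each rank, algebraic algorithms for minimisation need $\Omega(\M/\log^2|\A|)$ operations, even if they are randomised. Thus the exponent of minimising word automata is exactly $\omega$. One case remains in which our bounds do not meet: tree automata with few branching symbols and very large $\lambda$.

Write $\omega(\kappa)$ for the exponent of multiplying an $n\times n$ matrix by an $n\times n^\kappa$ matrix. Recent preprints give $\omega=\omega(1)\le 9/4$~\cite{OAI26} and $\omega(\kappa)\le\kappa+1+1/(4\kappa)$ for $\kappa\ge1$~\cite{Uzn26}, with extensions to all fields in~\cite{ABZ26}. Our proofs need only the classical estimate $\omega<8/3$~\cite{CW90}. For fixed alphabets the results compare as follows, up to factors $n^\varepsilon$.
\begin{center}
\begin{tabular}{l|ccc}
 & earlier bound & new bound & lower bound\\ \hline
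words & $n^3$ & $n^{\omega}\le n^{2.25}$ & $n^{\omega}$\\
rank $r\ge2$, $\lambda\le2^{n^{o(1)}}$ & $n^{2r+1}$ & $n^{\omega(r)}\le n^{r+1+1/(4r)}$ & $n^{\omega(r)}$\\
rank $r\ge2$, any $\lambda$ & $n^{2r+1}$ & $n^{r+2}$ & $n^{\omega(r)}$
\end{tabular}
\end{center}

The main new idea is to add shortcuts to the automaton. We show that $O(\log n)$ generic products, added as extra letters, shorten all sufficiently long products of transition matrices by a constant factor, in the sense of linear span. After $O(\log n)$ repetitions, products of logarithmic length suffice (Theorem~\ref{thm:shortcut}). A breadth-first search then has so few rounds that each can afford a full matrix multiplication.

\medskip\noindent{\bf Further Related Work.}
We keep the three steps of the algorithm of~\cite{KMW17} and its description of the minimal automaton. Part of our saving for trees comes from the routine device of applying a Kronecker product one factor at a time. For a one-letter alphabet, shortcuts are provided by repeated squaring, as in Keller-Gehrig's algorithm for Krylov spaces~\cite{KG85} and its improvement by Neiger, Pernet and Villard~\cite{NPV24}. Enlarging a generating set by products is also familiar from computational group theory~\cite{BS84,CLMNO95}. Random combinations of transition matrices were used for equivalence and minimisation in~\cite{KMOWW13}.

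Our analysis of shortcuts rests on rank concentration under shifts. This was introduced for polynomial identity testing by Agrawal, Saha and Saxena~\cite{ASS13} and recast in terms of Wronskians by Forbes, Saptharishi and Shpilka~\cite{FSS14}. Lemma~\ref{lem:conc} is a form of their result. The iteration resembles the merging of adjacent layers by Forbes and Shpilka~\cite{FS13}. Recently Lu~\cite{Lu26} constructed a fixed family of $\Theta(|\Sigma|^2n^2)$ noncommutative polynomials whose values span the reachable vectors of every $n$-state word automaton. That work concerns black-box derandomisation, and the family is too large for our purpose. Lower bounds relative to matrix multiplication for problems with non-unique output, such as finding a kernel basis, go back to B\"urgisser, Karpinski and Lickteig~\cite{BKL91}.

\section{Preliminaries}

Throughout, $\F$ is a field, $[n]=\{1,\dots,n\}$, and $\langle S\rangle$ is the linear span of $S$. Vectors are rows unless stated otherwise. The Kronecker product is written $\otimes$, and an empty Kronecker product equals~$1$. Logarithms are to base two.

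\subsection{Multiplicity Automata}

A ranked alphabet is a finite set $\Sigma=\Sigma_0\cup\dots\cup\Sigma_r$, where $\Sigma_k$ contains the symbols with $k$ arguments and $\Sigma_r\neq\emptyset$. A \emph{multiplicity tree automaton} $\A=(n,\Sigma,\mu,\gamma)$ of dimension $n$ has a matrix $\mu(\sigma)\in\F^{n^k\times n}$ for each $\sigma\in\Sigma_k$, and a column $\gamma\in\F^{n\times1}$. Its size is $|\A|=n+\sum_k|\Sigma_k|n^{k+1}$. Each symbol acts on $\F^n$ as the multilinear operation
\[
 \sigma(v_1,\dots,v_k):=(v_1\otimes\dots\otimes v_k)\,\mu(\sigma).
\]
Evaluating a tree $t$ bottom-up with these operations gives its \emph{value} $\mu(t)\in\F^n$. Its \emph{weight} is $\mu(t)\gamma$. Automata are \emph{equivalent} if they agree on all weights, and an automaton is \emph{minimal} if its dimension is least in its equivalence class. A \emph{word automaton} has $r=1$ and a single nullary symbol, whose value is the initial vector.

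If $n\le1$, $r=0$ or $\Sigma_0=\emptyset$, minimisation is trivial in linear time, and we exclude these cases. Note that $n^{r+1}\le|\A|$, and so $r\le\log|\A|$.

A \emph{context} $c$ is a tree with one hole. It defines a linear map from the value at the hole to the value at the root, with matrix $\mu(c)$. The \emph{forward space} $\fw$ is the span of all $\mu(t)$. The \emph{backward space} $\bw$ is the span of all columns $\mu(c)\gamma$.

Let $F$ be a matrix with $n$ columns and at most $n$ rows. We write $\Mat(F)$ for the list of the matrices of the linear maps
\[
 v\mapsto\sigma(f_1,\dots,f_{i-1},v,f_{i+1},\dots,f_k),
\]
where $\sigma\in\Sigma_k$, $i\in[k]$, and the $f_j$ range over the rows of $F$. The list has at most $r|\A|/n^2$ members. Its span depends only on the row space of $F$.

\begin{proposition}[{\cite[Sections 3.1 and 3.2]{KMW17}}]\label{prop:kmw}
Let the rows of $F$ be a basis of $\fw$, and the columns of $B$ a basis of $\bw$.
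\begin{enumerate}
\item[(a)] $\fw$ is the least subspace closed under all operations $\sigma\in\Sigma$. It is spanned by the values of trees of height less than $n$, where leaves have height zero.
\item[(b)] $\bw$ is the least subspace that contains $\gamma$ and is closed under left multiplication by $\Mat(F)$.
\item[(c)] Let $m=\rank(FB)$, and let $\tilde F$ consist of $m$ rows of $F$ with $\rank(\tilde FB)=m$. The equations
\[
 \tilde\gamma=\tilde F\gamma,\qquad
 \tilde\mu(\sigma)\tilde FB=\tilde F^{\otimes k}\mu(\sigma)B\quad(\sigma\in\Sigma_k)
\]
have a unique solution, and $(m,\Sigma,\tilde\mu,\tilde\gamma)$ is minimal and equivalent to $\A$.
\end{enumerate}
\end{proposition}

\subsection{Arithmetic Cost}

Time is the number of field operations and zero tests. Define $\kappa\ge1$ by $|\A|=n^{1+\kappa}$, and put $\M:=n^{\omega(\kappa)}$, with the exponent taken over $\F$. Then
\begin{equation}\label{eq:M}
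 \max\{|\A|,n^\omega\}\ \le\ \M\ \le\ n^{\omega-2}|\A|\ \le\ |\A|^{\omega/2}.
\end{equation}
A bound $O^*(T)$ means that for each $\varepsilon>0$ there is an algorithm with bound $O(T|\A|^\varepsilon)$. It absorbs all powers of $r$ and $\log|\A|$. We use three standard tools.
\begin{itemize}
\item A product of an $n\times n$ matrix and an $n\times O^*(|\A|/n)$ matrix, or its transpose, takes time $O^*(\M)$. This is uniform in $\kappa$: the schoolbook method suffices for $\kappa\ge1/\varepsilon$, and finitely many algorithms cover the remaining range.
\item For $n\times n$ matrices, maximal independent sets of rows, kernels, inverses and reduced echelon forms take time $O^*(n^\omega)$~\cite{IMH82}, \cite[Chapter~16]{BCS97}.
\item A polynomial of degree less than $N$ can be evaluated at $n$ points in time $(N+n)\log^{O(1)}(N+n)$~\cite[Chapter~10]{GG13}.
\end{itemize}

\begin{lemma}\label{lem:modes}
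Let $F\in\F^{m\times n}$ and $Q\in\F^{n\times m'}$, with $m,m'\le n$. The list $\Mat(F)$ and all the matrices $F^{\otimes k}\mu(\sigma)Q$, for $\sigma\in\Sigma_k$ and $0\le k\le r$, can be computed in total time $O^*(\M)$.
\end{lemma}
\begin{proof}
Pad $F$ and $Q$ with zeros to make them square, and regard $\mu(\sigma)$ as an array with $k+1$ indices. Applying a matrix to one index, for all $\sigma\in\Sigma_k$ together, is a product of an $n\times n$ matrix and an $n\times|\Sigma_k|n^k$ matrix. To get $F^{\otimes k}\mu(\sigma)Q$, apply $F$ to each argument index and $Q$ to the result index. To get $\Mat(F)$, apply $F$ to all argument indices but one, in each of the $k$ ways. There are $O(r^3)$ products in all.
\end{proof}

\subsection{Generic Draws}

Our algorithms \emph{draw} scalars as they run. Their correctness depends on certain \emph{conditions}. Each condition says that a nonzero polynomial, determined by the input and the earlier draws, does not vanish at the next few draws. We call the draws \emph{generic} if all conditions hold. The number of conditions and their degrees will be $|\A|^{O(1)}$. Section~\ref{sec:draws} shows how to obtain generic draws. Until then we assume them.

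\section{Fundamentals of Shortcutting}

In this section we compute the least subspace that contains given vectors and is invariant under given matrices. For a space $W$ of $n\times n$ matrices, $W^\ell$ denotes the span of the products of $\ell$ elements of $W$. Our spaces contain the identity, so $W^\ell\subseteq W^{\ell+1}$.

\subsection{Rank Concentration}

Let $P(x)$ be a polynomial in $x=(x_1,\dots,x_h)$ with coefficients in $\F^d$, and let $C\subseteq\F^d$ be the span of its coefficients. Define its Hasse derivatives $P_e$ by
\[
 P(x+y)=\sum_{e\in\mathbb{N}_0^h}P_e(x)\,y^e.
\]
The next lemma says that $C$ is spanned by derivatives in few variables at a time. It is essentially from~\cite{ASS13,FSS14}. We include a proof, which works in every characteristic.

\begin{lemma}\label{lem:conc}
There is a set $\mathcal{E}$ of $\dim C$ exponent vectors, each with at most $\log d$ nonzero entries, such that the matrix with rows $P_e(x)$, $e\in\mathcal{E}$, has a nonzero minor $\Delta(x)$ of order $\dim C$. Whenever $\Delta(\tau)\ne0$, the vectors $P_e(\tau)$, $e\in\mathcal{E}$, form a basis of $C$.
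\end{lemma}
\begin{proof}
Let $K=\F(x)$. The substitution $y\mapsto x+y$ is invertible over $K$, so the $P_e$ have the same $K$-span as $C$. Order the exponents lexicographically. Let $\mathcal{E}$ consist of those $e$ for which $P_e$ is outside the $K$-span of $\{P_f:f<e\}$. The corresponding derivatives form a basis, so $|\mathcal{E}|=\dim C\le d$ and the minor $\Delta$ exists. Since $P_e(\tau)\in C$ for all $\tau$, the last assertion follows.

It remains to bound the number of nonzero entries. Let $u_i$ be the $i$th unit vector. Suppose that $e\notin\mathcal{E}$ and $e_i=0$, and write
\[
 P_e=\sum_{f<e}c_fP_f,\qquad c_f\in K.
\]
Replace $x_i$ by $x_i+z$ and expand both sides as power series in $z$ over $K$. The coefficient of $z^a$ in $P_f(x+zu_i)$ is $\binom{f_i+a}{a}P_{f+au_i}(x)$. As $e_i=0$, the coefficient of $z^a$ on the left is exactly $P_{e+au_i}$. On the right it is a $K$-linear combination of vectors $P_{f+a'u_i}$ with $f<e$ and $a'\le a$. All these exponents precede $e+au_i$. Hence $e+au_i\notin\mathcal{E}$ for every $a\ge0$.

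It follows that $\mathcal{E}$ is closed under setting an entry to zero. A member with $j$ nonzero entries therefore gives $2^j$ distinct members, and so $2^j\le d$.
\end{proof}

\subsection{Shortcuts}

Fix $b:=\lceil2\log n\rceil$. Let $M_0=I_n,M_1,\dots,M_{q-1}$ be $n\times n$ matrices with span $W$, and put
\[
 G(x):=\Big(\sum_{i<q}x^iM_i\Big)\Big(\sum_{j<q}x^{qj}M_j\Big).
\]
The coefficients of $G$ are precisely the products $M_iM_j$, so they span $W^2$. One value of $G$ costs one matrix multiplication and $O(qn^2)$ further operations.

\begin{lemma}\label{lem:round}
Draw $\tau_1,\dots,\tau_{2b}$ and let $W':=W+\langle G(\tau_1),\dots,G(\tau_{2b})\rangle$. Under one condition of degree at most $2bq^2n^2$,
\[
 W^{4b}\subseteq(W')^{3b}.
\]
\end{lemma}
\begin{proof}
Consider $P(x):=G(x_1)G(x_2)\cdots G(x_{2b})$. Its coefficients span $W^{4b}$. Apply Lemma~\ref{lem:conc} with $d=n^2$, and impose the condition $\Delta(\tau)\neq0$. Then $W^{4b}$ is spanned by products
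\[
 P_e(\tau)=G_{e_1}(\tau_1)\cdots G_{e_{2b}}(\tau_{2b})
\]
in which at most $b$ of the $e_i$ are nonzero. A factor with $e_i=0$ equals $G(\tau_i)$ and lies in $W'$. Every other factor lies in $W^2\subseteq(W')^2$. So the product lies in $(W')^{2b+b}$.
\end{proof}

The point of the lemma is that the list grows only by $2b$ matrices, so the construction can be repeated cheaply.

\begin{theorem}\label{thm:shortcut}
Let $q$ matrices of order $n$ be given, and let $\mathcal{R}$ be the unital algebra that they generate. With generic draws one can compute $O(\log^2n)$ further elements of $\mathcal{R}$ such that products of at most $12b+1$ given and new matrices span $\mathcal{R}$. This takes $O(\log^2n)$ multiplications of $n\times n$ matrices and $O((q+\log^2n)\,n^2\log^2n)$ other operations.
\end{theorem}
\begin{proof}
Let $W_0$ be spanned by the identity and the given matrices. Obtain $W_{j+1}$ from $W_j$ by Lemma~\ref{lem:round}, appending the new matrices to the list. The chain $W_0\subseteq W_0^2\subseteq\cdots$ increases strictly until it reaches $\mathcal{R}$, so $W_0^{\ell_0}=\mathcal{R}$ for $\ell_0:=n^2$.

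Suppose that $W_j^{\ell_j}=\mathcal{R}$. Padding products with identities and cutting them into blocks of length $4b$ shows that $W_{j+1}^{\ell_{j+1}}=\mathcal{R}$ for
\[
 \ell_{j+1}:=3b\,\lceil\ell_j/(4b)\rceil\ \le\ \tfrac34\ell_j+3b.
\]
By induction, $\ell_j\le(3/4)^jn^2+12b$. Thus $\lceil\log_{4/3}n^2\rceil$ rounds suffice. Each round evaluates $G$ at $2b$ points, on a list of $q+O(\log^2n)$ matrices.
\end{proof}

\subsection{Invariant Subspaces}

We also need to extract a basis from a long list of vectors.

\begin{lemma}\label{lem:span}
With generic draws, a basis of the span of $O^*(|\A|/n)$ vectors in $\F^n$ can be computed in time $O^*(|\A|+n^\omega)$.
\end{lemma}
\begin{proof}
Let the vectors be $v_0,v_1,\dots$, and put $v(x)=\sum_ix^iv_i$. Draw $n$ scalars, evaluate $v$ at them coordinate by coordinate, and select a maximal independent set among the $n$ results.

For correctness, let $v_{i_1},\dots,v_{i_d}$ be a basis of the span, and choose $d$ columns on which it has a nonzero minor. Take the minor on these columns of the matrix with rows $v(x_1),\dots,v(x_d)$. Its coefficient at $x_1^{i_1}\cdots x_d^{i_d}$ is nonzero. We impose the condition that it does not vanish at the first $d$ draws.
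\end{proof}

\begin{proposition}\label{prop:closure}
Suppose we are given a basis of a subspace $V\subseteq\F^n$ and $q\le r|\A|/n^2$ matrices of order $n$. With generic draws, a basis of the least subspace that contains $V$ and is invariant under these matrices can be computed in time $O^*(\M)$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:shortcut}, and let $W$ be the span of the resulting list, including the identity. The desired space is $V\mathcal{R}=VW^{12b+1}$. So it suffices to replace $V$ by $VW$ a total of $12b+1$ times. Each time we multiply the current basis by all the listed matrices, placed side by side, and apply Lemma~\ref{lem:span}. These matrices have $n(q+O(\log^2n))=O^*(|\A|/n)$ columns in all.
\end{proof}

\section{Minimisation Algorithms}

We first carry out the three steps of minimisation with generic draws. We then supply the draws and state the resulting bounds.

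\subsection{Minimisation with Generic Draws}

\subsubsection{Step 1 ``Forward''}

Let $\lambda$ be the least positive integer such that $\fw$ is spanned by the values of trees with at most $\lambda$ leaves. We give two methods for computing $\fw$. Neither needs to know $\lambda$. The first solves a sequence of linear problems, in the manner of Newton iteration over semirings~\cite{EKL10}.

\begin{lemma}\label{lem:newton}
With generic draws, a basis of $\fw$ can be computed in time $O^*(\M\log(2\lambda))$.
\end{lemma}
\begin{proof}
Compute $U_0:=\langle\mu(\sigma):\sigma\in\Sigma_0\rangle$ by Lemma~\ref{lem:span}. Given a basis matrix $F_j$ of $U_j$, let $U_{j+1}$ be the least subspace containing $U_j$ that is invariant under $\Mat(F_j)$. By Lemma~\ref{lem:modes} and Proposition~\ref{prop:closure}, one such step takes time $O^*(\M)$. All the $U_j$ lie in $\fw$. We stop when $U_{j+1}=U_j$. Then $U_j$ is closed under every operation, so it equals $\fw$.

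To bound the number of steps, we show that every tree with fewer than $2^j$ leaves has its value in $U_j$. This is vacuous for $j=0$. Let $t$ have fewer than $2^{j+1}$ leaves. Walk down from the root, always entering a child with the most leaves. Each subtree hanging off this path has fewer than $2^j$ leaves, so its value lies in $U_j$ by induction. The path ends in a leaf, whose value lies in $U_0$. Going back up the path multiplies this value by matrices from $\langle\Mat(F_j)\rangle$. Hence $\mu(t)\in U_{j+1}$.
\end{proof}

The second method saturates by height, as in~\cite{Sei90,KMW17}. However, it evaluates only $O(n)$ generic transitions, rather than every symbol on every tuple of basis vectors.

\begin{lemma}\label{lem:height}
With generic draws, a basis of $\fw$ can be computed in time $O^*(|\A|+n^{r+2})$.
\end{lemma}
\begin{proof}
List the symbols as $\sigma_0,\sigma_1,\dots$ in order of rank. For an $r$-tuple $z$ of vectors put
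\[
 \Psi(x;z):=\sum_ix^i\sigma_i(z),
\]
where a symbol of rank $k$ uses the first $k$ components of $z$. Draw $\tau_1,\dots,\tau_n$. For all $l\in[n]$ and $k\le r$, compute the matrix $\sum_{\sigma_i\in\Sigma_k}\tau_l^i\mu(\sigma_i)$. Apart from a common power of $\tau_l$, each of its $n^{k+1}$ entries is a polynomial in $\tau_l$ of degree less than $|\Sigma_k|$. Multipoint evaluation therefore takes total time $O^*(|\A|+n^{r+2})$. After that, any value $\Psi(\tau_l;z)$ costs $O(n^{r+1})$ operations.

Let $V_j$ be spanned by the values of trees of height less than $j$. Thus $V_0=0$, and $V_{j+1}$ is spanned by the vectors $\sigma(z)$ with $z\in V_j^r$. Stage $j$ of the algorithm starts with a basis of $V_j$. For $l=1,\dots,n$ it forms $z^{(l)}\in V_j^r$ by drawing all its coordinates in this basis, and computes $\Psi(\tau_l;z^{(l)})$. If this vector is independent of all those kept so far, it is kept. Otherwise the stage ends. The algorithm stops after a stage that keeps nothing.

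At most $n$ vectors are kept and there are at most $n+1$ stages, so there are at most $2n+1$ evaluations. Forming a tuple takes time $O(rn^2)$. An independence test takes time $O(n^2)$, using a separate echelon form. This gives the time bound.

We now give conditions under which stage $j$ produces a basis of $V_{j+1}$. Every vector it computes lies in $V_{j+1}$, so we may assume that $w:=\dim V_{j+1}-\dim V_j$ is positive. Then $j<n$. Take a basis of $V_j$ made of values of trees of height less than $j$. Extend it to a basis of $V_{j+1}$ by vectors $\sigma_{i_l}(y^{(l)})$, $l\in[w]$, where each component of $y^{(l)}$ is zero or belongs to that basis of $V_j$. Choose columns on which the extended basis has a nonzero maximal minor. Replace its last $w$ rows by $\Psi(x_l;z^{(l)})$, and call the resulting minor $\Delta_j(x;z)$.

The coefficient of $x_1^{i_1}\cdots x_w^{i_w}$ in $\Delta_j(x;y)$ is nonzero. On the initial draws we impose $\Delta_j(\tau;y)\ne0$ for all such $j$. This is legitimate because the spaces $V_j$ do not depend on any draws. Then $\Delta_j(\tau;z)$ is a nonzero polynomial in the coordinates of $z^{(1)},\dots,z^{(w)}\in V_j^r$. We impose that it does not vanish at the draws of stage $j$. The first $w$ vectors of that stage are then all kept, as required.
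\end{proof}

\subsubsection{Step 2 ``Backward''}

\begin{lemma}\label{lem:backward}
Given a basis matrix $F$ of $\fw$, a basis matrix $B$ of $\bw$ can be computed with generic draws in time $O^*(\M)$.
\end{lemma}
\begin{proof}
Compute $\Mat(F)$ by Lemma~\ref{lem:modes}. Apply Proposition~\ref{prop:closure} to $\langle\gamma^\top\rangle$ and the transposes of these matrices. By Proposition~\ref{prop:kmw}(b), the result is the transpose of $\bw$.
\end{proof}

\subsubsection{Step 3 ``Solve''}

\begin{lemma}\label{lem:solve}
Given $F$ and $B$, a minimal automaton equivalent to $\A$ can be computed deterministically in time $O^*(\M)$.
\end{lemma}
\begin{proof}
Select rows $\tilde F$ of $F$ and columns $\tilde B$ of $B$ such that $\tilde F\tilde B$ is an invertible submatrix of $FB$ of order $\rank(FB)$. Restricting the equations of Proposition~\ref{prop:kmw}(c) to the selected columns gives
\[
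 \tilde\mu(\sigma)=\tilde F^{\otimes k}\mu(\sigma)Q,\qquad Q:=\tilde B(\tilde F\tilde B)^{-1}.
\]
Now apply Lemma~\ref{lem:modes}.
\end{proof}

\subsection{Making the Draws}\label{sec:draws}

A randomised algorithm may sample uniformly from a subset of the field of prescribed polynomial size.

\begin{lemma}\label{lem:random}
Over any field, Steps 1 and 2 have Las Vegas implementations whose expected running times satisfy the stated bounds.
\end{lemma}
\begin{proof}
Draw from a set of size $|\A|^c$, for a large constant $c$. By the Schwartz--Zippel lemma~\cite{Sch80,Zip79}, all conditions hold with probability at least $1/2$. Abort any run that exceeds its time bound.

Whatever the draws, the computed rows $F$ lie in $\fw$ and the computed columns $B$ lie in $\bw$. So it suffices to check the closure properties in Proposition~\ref{prop:kmw}(a) and~(b), and to restart on failure. Let the columns of $Q$ be a basis of the right kernel of $F$, and the rows of $Q'$ a basis of the left kernel of $B$. We check that $F^{\otimes k}\mu(\sigma)Q=0$ for all $k$ and $\sigma\in\Sigma_k$, that $Q'\gamma=0$, and that $Q'MB=0$ for all $M\in\Mat(F)$. This takes time $O^*(\M)$.

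If $|\F|<|\A|^c$, work in an extension of degree $O(\log|\A|)$, at polylogarithmic overhead. The two spaces are spanned by vectors over $\F$, so their reduced echelon bases have entries in $\F$. Pass these bases to Step~3.
\end{proof}

Over $\Q$, rapidly growing integers can replace the random draws. This is the idea of Kronecker substitution and of the witness theorem in~\cite[Chapter~7]{BCSS98}. We have to check that it costs only a logarithmic factor.

\begin{lemma}\label{lem:det}
Let $\F=\Q$, with each input weight given as a pair of integers. With unit-cost arithmetic, Steps 1 and 2 can be carried out deterministically within the stated bounds.
\end{lemma}
\begin{proof}
Multiply all weights by the product of their denominators. This rescales each $\mu(t)$ and each $\mu(c)\gamma$ by a nonzero factor, so it changes neither $\fw$ nor $\bw$. For Steps 1 and 2 we may thus assume integer weights.

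Let $H$ be $|\A|$ plus the sum of the squares of the weights. If $\beta\ge H$ bounds the entries of the values of trees of height less than $j$, then $n^rH\beta^r\le\beta^{r+2}$ does so for height less than $j+1$. Hence $O(n\log(r+2))$ squarings of $H$ give an integer $\xi_0\ge H$ that bounds these entries for height less than $n$. We use
\[
 \xi_i:=\xi_{i-1}^{\,g}
\]
as the $i$th draw, where $g=|\A|^{O(1)}$ is a power of two fixed below. Each draw then costs $O(\log|\A|)$ squarings.

By the \emph{norm} of an integer polynomial we mean the sum of the absolute values of its coefficients. Call a polynomial \emph{moderate} if its degree and the logarithm of its norm are $|\A|^{O(1)}$, with constants independent of $g$. By the \emph{data} we mean the draws made so far, together with the entries of the input, of the tree values just considered, and of the bases and matrices formed by the algorithms. Elimination in Steps 1 and 2 serves only to select vectors, so all data are integers.

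Every shortcut round, every application of Lemma~\ref{lem:span}, and every stage of Lemma~\ref{lem:height} after the first makes fresh draws. Between consecutive draws, the new data arise from the old by a bounded number of nested linear combinations, matrix products, polynomial evaluations and multilinear operations. They are therefore values of moderate polynomials in the old data and the latest draw. Consequently there is $D=|\A|^{O(1)}$, independent of $g$, such that for $g\ge D$ all data available before draw $i+1$ have absolute value at most $\xi_i^D$. Indeed, by induction the data preceding draw $i$ are at most $\xi_{i-1}^D\le\xi_i$, and we choose $D$ so that these moderate polynomials are at most $\xi_i^D$ on such arguments.

Each condition in Lemmas~\ref{lem:round}, \ref{lem:span} and~\ref{lem:height} is a minor of order at most $n^2$. Its entries are moderate polynomials in the data and the scalars about to be drawn. So there is $D'=|\A|^{O(1)}$, at least $D$ and independent of $g$, such that a condition on draws $i+1,i+2,\dots$ is a nonzero integer polynomial of degree at most $D'$ and norm at most $\xi_i^{D'}$. Fix $g>2D'$.

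Substitute $\xi_{i+1},\xi_{i+2},\dots$ into this polynomial one at a time. Just before $\xi_j$ is substituted, the norm is at most $\xi_i^{D'}\xi_{j-1}^{D'}<\xi_j$. A nonzero integer root of a nonzero univariate integer polynomial divides its lowest nonzero coefficient, and so is bounded by the norm. Apply this to the coefficients of the monomials in the remaining variables. It follows that the polynomial stays nonzero after each substitution. Hence all conditions hold.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\A$ be a multiplicity tree automaton of dimension $n$ over an alphabet $\Sigma$ of rank $r$. An equivalent minimal automaton can be computed with
\[
 O^*\big(\min\{\,\M\cdot\log(2\lambda),\ \M+n^{r+2}\,\}\big)
\]
arithmetic operations. The algorithm is Las Vegas over any field, and deterministic over $\Q$ when the weights are given as fractions. In particular, the cost is
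\begin{enumerate}
\item[(a)] $O^*(\M)$, and hence $O^*(|\Sigma|n^\omega)$, for every word automaton;
\item[(b)] $O^*(\M)$ for tree automata with $\lambda\le2^{n^{o(1)}}$ or with $|\Sigma_r|\ge n$;
\item[(c)] $O^*(|\A|^{1+1/(r+1)})$ whenever $r\ge2$, and $O^*(|\A|^{4/3})$ for every automaton.
\end{enumerate}
\end{theorem}
\begin{proof}
Run the algorithms of Lemmas~\ref{lem:newton} and~\ref{lem:height} in alternation until one returns a basis of $\fw$. Then apply Lemmas~\ref{lem:backward} and~\ref{lem:solve}. The draws are supplied by Lemma~\ref{lem:random} or Lemma~\ref{lem:det}.

If $r=1$ then $\lambda=1$, and (a) follows from~\eqref{eq:M}. If $|\Sigma_r|\ge n$ then $n^{r+2}\le|\A|\le\M$; the other case of (b) is immediate. For (c), both $\M$ and $n^{r+2}$ are at most $n|\A|\le|\A|^{1+1/(r+1)}$. This settles $r\ge2$. For $r=1$ we use $\M\le|\A|^{\omega/2}$ and $\omega<8/3$.
\end{proof}

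\subsection{Bit Complexity for Word Automata}

The integers in Lemma~\ref{lem:det} are very long, so the deterministic bound is specific to unit-cost arithmetic. For trees, a deterministic polynomial bound on bit complexity would derandomise polynomial identity testing~\cite{KMW17}. For words, the randomised algorithm does improve the bit complexity of the decision problems.

\begin{corollary}
Let $\A$ be a word automaton over $\Q$ whose weights, zeros included, occupy $L$ bits. For every $\varepsilon>0$, a randomised random-access machine can compute the dimension of an equivalent minimal automaton in $O((|\Sigma|n^\omega+L)L^\varepsilon)$ bit operations, with error probability at most $1/3$. The same bound holds for testing equivalence of two such automata.
\end{corollary}
\begin{proof}
Over any field, the minimal dimension $m$ is the rank of the Hankel matrix, whose $(u,v)$ entry is the weight of the word $uv$. Words of length less than $n$ already attain this rank~\cite{Kie20}. For the analysis, multiply all weights by the product $\delta$ of their denominators. This only rescales rows and columns of the Hankel matrix. The rescaled matrix has a nonzero integer minor of order $m$ with $L^{O(1)}$ bits.

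Choose a random prime $p\le L^c$, for a large constant $c$. With high probability it divides neither this minor, nor $\delta$, nor a denominator in the fixed matrix multiplication algorithm that we use. The reduction of $\A$ modulo $p$ then has Hankel rank $m$. Apply Theorem~\ref{thm:main}(a) over $\F_p$, stopping after a large constant times the expected running time. Finally, two automata are equivalent exactly when their difference, formed as a direct sum, has minimal dimension zero.
\end{proof}

\section{Lower Bound}

In this section we show that the term $\M$ cannot be avoided. Once the alphabet and dimension are fixed, an \emph{algebraic algorithm} is a finite computation tree. It applies $+,-,\times,/$ to input weights and constants, and it branches on tests and random choices. Its output may be any minimal equivalent automaton.

\begin{theorem}\label{thm:lower}
Let $\F$ be infinite, fix $r\ge1$, and let $q,m$ be positive integers with $qm^{r-1}\ge32$. Let $\Sigma$ consist of one nullary symbol, three unary symbols, and $q$ further symbols of rank $r$. Suppose that an algebraic algorithm of depth $T$ minimises every automaton $\A$ of dimension $n=4m$ over $\Sigma$ with positive probability. Then
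\[
 T=\Omega\big(\M/\log^2|\A|\big).
\]
It is enough that the algorithm works for automata with $\lambda=1$ and, over $\Q$, with integer weights.
\end{theorem}

The theorem covers word automata over any alphabet of at least $35$ letters, and it applies to both versions of our algorithm. The difficulty is that the output comes in an unknown basis, and undoing a change of basis would itself cost $\M$. We use the fact that a change of basis has only $O(m^2)$ parameters.

The \emph{rank} of a trilinear form is the least number of products of three linear forms, one in each argument, that sum to it. A form $\theta$ has \emph{border rank} at most $\rho$ if some form $\theta+\eta\theta'$, with $\theta'$ polynomial in $\eta$, has rank at most $\rho$ over $\F(\eta)$. Border rank is subadditive and does not increase when variables are set to zero. We use the standard fact that multiplication of an $n\times n$ matrix by an $n\times n^\kappa$ matrix has border rank at least $n^{\omega(\kappa)}$~\cite{Bin80,LR83}.

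\subsection{A Family of Automata}

Put $N:=qm^r$, so that $N\ge32m$. We regard a vector $y\in\F^N$ as a list of $q$ matrices $y^{[1]},\dots,y^{[q]}$ of format $m^{r-1}\times m$. Let $e_1,\dots,e_m$ be the unit vectors of $\F^m$, and let $\Pi$ be the cyclic shift sending $e_j$ to $e_{j+1}$.

For $X\in\F^{m\times2m}$ and $R\in\F^{2m\times N}$, define the automaton $\A(X,R)$ on triples $(p,u,v)\in\F^m\times\F^m\times\F^{2m}$ by
\begin{gather*}
 a=(e_1,0,0),\qquad s(p,u,v)=(p\Pi,0,0),\\
 c(p,u,v)=(0,p,pX),\qquad d(p,u,v)=(u,0,0),\\
 \sigma_i\big((p_1,u_1,v_1),\dots,(p_r,u_r,v_r)\big)
   =\big((p_2\otimes\dots\otimes p_r)(v_1R)^{[i]},\,0,\,0\big)\qquad(i\in[q]).
\end{gather*}
The final vector reads the first coordinate of $p$. Each weight is $0$, $1$, or an entry of $X$ or $R$. The forward space consists of the triples $(p,u,uX)$. It is spanned by the values of the trees
\[
 t_j:=s^{j-1}(a),\qquad t_{m+j}:=c(t_j)\qquad(j\in[m]),
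\]
so $\lambda=1$.

For $C\in\F^{m\times N}$, define the automaton $\D(C)$ on pairs $(p,u)$ by the same rules, dropping the third component and replacing $v_1R$ by $u_1C$. The entries of $C$ occur in fixed positions of its transition matrices $\mu_C(\sigma_i)$.

\begin{lemma}\label{lem:family}
Every minimal automaton equivalent to $\A(X,R)$ has dimension $2m$. If its transition matrices are $\tilde\mu(\sigma)$, then the matrix $U$ with rows $\tilde\mu(t_1),\dots,\tilde\mu(t_{2m})$ is invertible, and
\begin{equation}\label{eq:basis}
 \tilde\mu(\sigma)=(U^{-1})^{\otimes k}\,\mu_{XR}(\sigma)\,U\qquad(\sigma\in\Sigma_k).
\end{equation}
\end{lemma}
\begin{proof}
The map $(p,u)\mapsto(p,u,uX)$ commutes with all operations and preserves the final weight. So $\D(XR)$ is equivalent to $\A(X,R)$. In $\D(XR)$ the values of $t_1,\dots,t_{2m}$ are the unit vectors, and the contexts $s^j(\Box)$ and $s^j(d(\Box))$ read off all coordinates. Thus $\D(XR)$ is minimal by Proposition~\ref{prop:kmw}(c). Equivalent minimal automata differ by a change of basis~\cite[Proposition~4]{BA89}, which means that~\eqref{eq:basis} holds for some invertible $U$. It implies $\tilde\mu(t)=\mu_{XR}(t)U$ for all trees $t$, and this identifies the rows of $U$.
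\end{proof}

\subsection{Extracting a Matrix Product}

For $Y\in\F^{m\times m}$ and $Z,Z'\in\F^{m\times N}$, let
\[
 \theta(Y,Z,Z'):=\sum_{i,j,l}Y_{ij}Z_{jl}Z'_{il}.
\]
This is the trilinear form of the product $YZ$.

\begin{lemma}\label{lem:taylor}
Under the hypothesis of Theorem~\ref{thm:lower}, there are subspaces $K,K'\subseteq\F^{m\times N}$ of codimension at most $4m^2$ such that $\theta$, restricted to $Z\in K$ and $Z'\in K'$, has rank at most $2T$.
\end{lemma}
\begin{proof}
The computation tree has finitely many paths. So some path is followed, and gives a correct answer, on a Zariski-dense set of pairs $(X,R)$. Along this path all results are rational functions of $X$ and $R$, and so is the matrix $U$ of Lemma~\ref{lem:family}. Equation~\eqref{eq:basis} holds on the dense set, and therefore as an identity of rational functions.

Fix $(X_0,R_0)$ in the dense set, and let $U_0$ be the value of $U$ there. Since $X_0$ has format $m\times2m$, there are $E\in\F^{2m\times m}$ and $E'\in\F^{m\times2m}$ with $X_0E=0$ and $E'E=I_m$. Substitute $X=X_0+YE'$ and $R=R_0+EZ$. With $C_0:=X_0R_0$ we obtain
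\begin{equation}\label{eq:C}
 XR=C_0+YE'R_0+YZ,
\end{equation}
which has no term linear in $Z$ alone. No divisor on the path vanishes at $(X_0,R_0)$, so all results become power series in $Y$ and $Z$.

Following Strassen~\cite{Str73}, we observe that the quadratic parts of all results lie in the span of $T$ products of two linear forms. Indeed, the inputs are affine in $Y$ and $Z$. With subscripts denoting homogeneous parts, we have
\[
 (fg)_2=f_0g_2+f_2g_0+f_1g_1,\qquad
 h_2=(f_2-h_0g_2-h_1g_1)/g_0\quad\text{for }h=f/g,
\]
so each operation adds at most one product. The parts that are bilinear in $(Y,Z)$ therefore lie in the span of $2T$ products of a linear form in $Y$ and a linear form in $Z$.

Apply the constant change of basis $U_0^{-1}$ to the output. This only takes linear combinations of results, and it replaces $U$ by $UU_0^{-1}=I+\Gamma$, where $\Gamma$ has no constant term. Now read off the positions that hold $C$ in $\D(C)$. By~\eqref{eq:basis}, they contain an $m\times N$ matrix $\Phi(\Gamma,XR)$, where
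\[
 \Phi(\Gamma,C)=C+\phi_1(\Gamma,C)+\phi_2(\Gamma,\Gamma,C)+\cdots
\]
and the $\phi_j$ are fixed multilinear maps.

Let $\Gamma_{01}(Z)$ be the part of $\Gamma$ that is linear in $Z$ and free of $Y$, and let $\Gamma_{11}(Y,Z)$ be the bilinear part. Put $K:=\ker\Gamma_{01}$. As $\Gamma$ has $4m^2$ entries, $K$ has codimension at most $4m^2$. For $Z\in K$, neither $\Gamma$ nor~\eqref{eq:C} has a term linear in $Z$ alone. So the bilinear part of $\Phi(\Gamma,XR)$ is
\[
 YZ+\phi_1\big(\Gamma_{11}(Y,Z),C_0\big).
\]
The second summand lies in the image of $\phi_1(\cdot,C_0)$, which has dimension at most $4m^2$. Let $K'$ be the annihilator of this image under the entrywise pairing. Pairing the bilinear part with $Z'\in K'$ gives $\theta(Y,Z,Z')$, written as a sum of $2T$ products.
\end{proof}

It remains to remove the restriction to $K$ and $K'$.

\begin{lemma}\label{lem:cover}
Let $K,K'$ have codimension at most $4m^2$, and let $N\ge32m$. If the restriction of $\theta$ to $K$ and $K'$ has rank at most $\rho$, then $\theta$ has border rank at most $2\ell^2\rho$, where $\ell=\lfloor\log(mN)\rfloor+1$.
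\end{lemma}
\begin{proof}
Give $Y_{ij}$ weight $-i-j$, give $Z_{jl}$ weight $j+ml$, and give $Z'_{il}$ weight $i-ml$. Multiplying each variable by $\eta$ raised to its weight leaves $\theta$ unchanged. So the restriction of $\theta$ to the rescaled subspaces still has rank at most $\rho$ over $\F(\eta)$.

The positions of $Z$ have distinct weights. By Gaussian elimination, $K$ has a basis whose members have distinct lowest-weight nonzero positions. Let $S$ be the set of these positions. The rescaled space then has a basis, polynomial in $\eta$, that reduces modulo $\eta$ to the unit matrices indexed by $S$. Define $S'$ from $K'$ in the same way. It follows that the form $\theta_{S,S'}$, obtained by setting $Z$ to zero outside $S$ and $Z'$ to zero outside $S'$, has border rank at most $\rho$.

Each of $S$ and $S'$ omits at most $4m^2$ positions. Call a column \emph{good} if both sets contain at least half of its positions. At most $16m$ columns are not good, so at least $N/2$ are good. Take $\ell$ copies of $S$ with independently and randomly permuted rows. A position in a good column is missed by all copies with probability at most $2^{-\ell}<1/(mN)$. Hence the positions of $Z$ in good columns can be partitioned into $\ell$ sets, each contained in a row permutation of $S$. The same holds for $Z'$ and $S'$.

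The part of $\theta$ on the good columns is therefore a sum of $\ell^2$ forms. Each arises from $\theta_{S,S'}$ by permuting the values of $i$, permuting the values of $j$, and setting variables to zero. So this part has border rank at most $\ell^2\rho$. Two copies of it, with the columns renamed, suffice for all $N$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:taylor} and~\ref{lem:cover}, the product of an $m\times m$ matrix and an $m\times N$ matrix has border rank $O(T\log^2|\A|)$. Since $r$ is fixed, $n=4m$ and $|\A|/n=O(N)$. So the product of an $n\times n$ matrix and an $n\times(|\A|/n)$ matrix splits into a bounded number of such products. Its border rank is at least $\M$, and the theorem follows.
\end{proof}

\section{Conclusions and Future Work}

We have shown that minimising a multiplicity word automaton has the arithmetic complexity of one matrix product, up to a factor $|\A|^\varepsilon$. The same holds for tree automata that have many symbols of the top rank, or whose forward space is spanned by trees with $2^{n^{o(1)}}$ leaves. For all tree automata, the exponent in terms of input size drops from $2$ to at most $4/3$.

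We have not determined the worst case for a fixed alphabet of rank $r\ge2$. There the complexity lies between $n^{\omega(r)}$ and $n^{r+2}$. The iteration of Lemma~\ref{lem:newton} can take a linear number of rounds, for example when the only nonzero transitions are $a=e_1$ and $\sigma(e_i,e_i)=e_{i+1}$. Closing the gap would require a way to shortcut such branching chains when they are presented in an arbitrary basis, or a stronger lower bound.

Two further questions are open. Our derandomisation relies on large integers, and we do not know a deterministic algorithm that runs in matrix multiplication time over finite fields. Also, Theorem~\ref{thm:lower} concerns the construction of a minimal automaton. It would be interesting to know the exact cost of computing only its dimension.

\end{document}
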